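\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=cyan,
            citecolor=cyan,urlcolor=cyan]{hyperref}
\setlist[enumerate]{nosep}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\opA}{\mathrm{A}}
\newcommand{\opB}{\mathrm{B}}
\newcommand{\opD}{\mathrm{D}}
\newcommand{\opF}{\mathrm{F}}
\newcommand{\opK}{\mathrm{K}}
\newcommand{\opQ}{\mathrm{Q}}
\newcommand{\opR}{\mathrm{R}}
\newcommand{\opS}{\mathrm{S}}
\newcommand{\opT}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\Orb}{\mathcal{O}}

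\title{A short proof of the existence of spots and lanes
for an ant active matter PDE model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rakotomalala and de Wit constructed two bifurcating families of stationary
solutions, spots and lanes, for a PDE model of collective ant motion. They
assume small diffusion and a non-Pythagorean wave number, and they exclude two
values of the anticipation parameter. We give a short proof of their existence
theorem that needs none of these restrictions. A telescoping sum shows that
every wave number has a positive critical interaction strength, a choice of
lattice makes the critical eigenvalue simple, and the implicit function theorem
gives the branches. We also study resonances between wave numbers, which can
change the leading profile of the branches.
\end{abstract}

\tableofcontents

\section{Introduction}

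This paper is concerned with non-constant probability densities $f(x,\theta)$
on $\Torus^2_1\times\Torus_{2\pi}$ that solve
\begin{subequations}\label{eq:system}
\begin{align}
0&=\sigma_x\Delta_xf+\sigma_\theta\partial_{\theta\theta}f
  -\lambda\,v_\theta\cdot\nabla_xf-\chi\,\partial_\theta(\opB_\tau[f]f),\\
\opB_\tau[f]&=v_\theta^\perp\cdot\nabla_xc
  +\tau\,v_\theta^\perp\cdot(\nabla_x^2c)\,v_\theta,\\
0&=\gamma c-\sigma_c\Delta_xc-\int f\,\dd\theta .
\end{align}
\end{subequations}
Here $\Torus_L=\dR/L\dZ$, $v_\theta=(\cos\theta,\sin\theta)$ and
$v_\theta^\perp=\partial_\theta v_\theta$. The constants
$\gamma,\sigma_c,\sigma_x,\sigma_\theta,\lambda$ are positive, $\tau\ge0$, and
$\chi$ is the bifurcation parameter.

\textbf{The model.} System \eqref{eq:system} describes the steady states of a
model due to Bertucci, Rakotomalala and Toma\v{s}evi\'c \cite{BRT}. An ant at
position $x$ walks with speed $\lambda$ in the direction $v_\theta$ and deposits
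a pheromone of concentration $c$. It turns, with strength $\chi$, towards the
pheromone gradient extrapolated to a distance $\tau$ ahead. Simulations of this
model and of a close relative \cite{BRT,BBW} show two patterns: clusters,
called \emph{spots}, and two-way trails, called \emph{lanes}.

\textbf{State of the art.} Rakotomalala and de Wit proved an instability
criterion for the uniform state in \cite{RW25}. In \cite[Theorem~3.1]{RW26}
they obtained analytic branches of spots and of lanes, and theirs is the only
earlier proof of this result that we know. It reduces \eqref{eq:system} to an
equation in $\dR^2$ and shows that the cubic coefficients of that equation do
not vanish. For this the coefficients are evaluated by residues in the limit
$\sigma_\theta\to0$, and their zeros in $\tau$ are located in the further limit
$\sigma_x/\lambda\to0$. The proof below computes no cubic coefficient and takes
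neither limit.

From \cite{RW25,RW26} we take the functional setting, the two symmetries, and
the observation that the linearized interaction has rank one on each spatial
Fourier mode. What we need about them is proved here. The general tools are
classical. Dividing the equation by the amplitude is the method of Crandall and
Rabinowitz \cite{CR}; see \cite{CRS,Has} for recent applications to
Fokker--Planck equations. Using it among symmetric functions is the equivariant
branching lemma of Cicogna and Vanderbauwhede \cite{Cic,Van}, which Dionne and
Golubitsky \cite{DG} applied on varying lattices. Three-term recurrences for
Fourier coefficients go back at least to the work of Meshalkin and Sinai
\cite{MS} and Yudovich \cite{Yud} on Kolmogorov flow, and they are standard for
Fokker--Planck equations \cite{Ris}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} turns
\eqref{eq:system} into a fixed point equation, and Section~\ref{sec:main}
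states the result. Its proof occupies Sections~\ref{sec:linear}
and~\ref{sec:curves}. The rest of the paper is not needed for existence:
Section~\ref{sec:res} shows that resonances are exceptional, and
Appendix~\ref{sec:example} shows that they occur.

\section{Preliminaries}\label{sec:prelim}

We first put the equation in a form with a compact linear part, and then record
its symmetries.

\subsection{Notation and fixed point equation}

Let $H^r_0$ be the Sobolev space of real functions on
$\Torus^2_1\times\Torus_{2\pi}$ with mean zero. Put
\[
\opD=v_\theta\cdot\nabla_x,\qquad
\opA=-\sigma_x\Delta_x-\sigma_\theta\partial_{\theta\theta}+\lambda\opD .
\]
From now on the density is written $\frac1{2\pi}+f$ with $f\in H^2_0$. It is
positive when $f$ is small, since $H^2\subset L^\infty$. System
\eqref{eq:system} becomes
\begin{equation}\label{eq:F}
\opF(f,\chi):=-\opA f
-\chi\,\partial_\theta\bigl(\opB_\tau[f](\tfrac1{2\pi}+f)\bigr)=0,
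\end{equation}
where
\begin{equation}\label{eq:B}
\opB_\tau[f]=\partial_\theta\bigl(\opD+\tfrac\tau2\opD^2\bigr)
(\gamma-\sigma_c\Delta_x)^{-1}\int f\,\dd\theta .
\end{equation}
As $\opD$ is skew-symmetric, the Lax--Milgram lemma and elliptic regularity
show that $\opA:H^{r+2}_0\to H^r_0$ is an isomorphism for $r=0,1$. The operator
$\opB_\tau$ is bounded on $H^2$, and $H^2$ is an algebra in dimension three.
Therefore
\[
\opK f=-\tfrac1{2\pi}\opA^{-1}\partial_\theta\opB_\tau[f],\qquad
\opQ(f)=-\opA^{-1}\partial_\theta(\opB_\tau[f]f)
\]
define a bounded linear map and a bounded quadratic map from $H^2_0$ to
$H^3_0$. In particular $\opK$ is compact on $H^2_0$. Equation \eqref{eq:F} is
equivalent to
\begin{equation}\label{eq:fix}
f=\chi\bigl(\opK f+\opQ(f)\bigr).
\end{equation}
For $\ell\in\dZ^2$, the \emph{mode} $\ell$ of $f$ is
$\hat f_\ell(\theta)=\int fe^{-2\pi i\ell\cdot x}\dd x$. The Fourier
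coefficients of the spatial density are denoted by
$\rho_\ell(f)=\int\hat f_\ell\,\dd\theta$.

\subsection{Symmetries of the equation}

The antipodal reflection and the swap of \cite{RW26} are
\[
\opR f(x,\theta)=f(-x,\theta+\pi),\qquad
\opS f(x_1,x_2,\theta)=f(-x_2,-x_1,-\theta-\tfrac\pi2),
\]
and $f$ is \textbf{swap symmetric} when $\opS f=f$. On wave vectors we set
$\opS\ell=(-\ell_2,-\ell_1)$. Then $\rho_\ell(\opR f)=\rho_{-\ell}(f)$ and
$\rho_\ell(\opS f)=\rho_{\opS\ell}(f)$.

\begin{lem}\label{lem:sym}
The maps $\opK$ and $\opQ$ commute with $\opR$ and $\opS$. For each subgroup
$\Gamma\subset\dZ^2$, they preserve the space of functions whose modes vanish
outside $\Gamma$.
\end{lem}

\begin{proof}
Both symmetries are substitutions $(x,\theta)\mapsto(Mx,\theta')$ with $M$
orthogonal, $\theta'=\pm\theta+\text{const}$ and $v_{\theta'}=Mv_\theta$. Such
a substitution respects products and commutes with $\Delta_x$, $\opD$ and
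$\int\dd\theta$. It commutes with $\partial_\theta$ up to the sign $\pm$, and
by \eqref{eq:B} the derivatives $\partial_\theta$ come in pairs in $\opA$,
$\opK$ and $\opQ$. The second claim holds because no coefficient depends on $x$
and $\Gamma+\Gamma=\Gamma$.
\end{proof}

\section{Statement of the Main Result}\label{sec:main}

For $\ell\in\dZ^2\setminus\{0\}$, let $\phi^\ell=\opK[2\cos(2\pi\ell\cdot x)]$.
We shall see in Section~\ref{sec:linear} that $\phi^\ell$ is an eigenfunction
of $\opK$, with an eigenvalue $\mu_\ell>0$ that depends on $\ell$ only through
$|\ell|$. For an integer $k\ge1$, put
\[
\vk_1=(k,0),\qquad \vk_2=(0,k),\qquad \chi^k=1/\mu_{\vk_1}.
\]
The functions $\phi^{\vk_1},\phi^{\vk_2}$ and the number $\chi^k$ are the same
as in \cite{RW26}. They depend on all the parameters, including $\tau$.

\begin{definition}
The wave number $k$ is \textbf{resonant} if $\mu_\ell=\mu_{\vk_1}$ for some
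$\ell\in k\dZ^2$ with $|\ell|>k$.
\end{definition}

\begin{thm}\label{thm:main}
Let $\gamma,\sigma_c,\sigma_x,\sigma_\theta,\lambda>0$ and $\tau\ge0$, and let
$k\ge1$ be an integer. Then $\chi^k>0$, and \eqref{eq:F} has two analytic
curves of solutions
\[
s\mapsto(f^\Lambda_s,\chi^\Lambda_s),\qquad s\mapsto(f^\Xi_s,\chi^\Xi_s)
\]
in $H^2_0\times\dR$, defined for $s$ near $0$ and equal to $(0,\chi^k)$ at
$s=0$. For $s\ne0$, the function $f^\Lambda_s$ is non-zero and independent of
$x_2$, while $f^\Xi_s$ is swap symmetric and depends on $x_2$. In particular
the two branches are distinct. For some real $c^\Lambda$ and $c^\Xi$,
\begin{equation}\label{eq:chiexp}
\chi^\Lambda_s=\chi^k+c^\Lambda s^2+O(s^3),\qquad
\chi^\Xi_s=\chi^k+c^\Xi s^2+O(s^3).
\end{equation}
If $k$ is not resonant, then in addition
\begin{equation}\label{eq:fexp}
f^\Lambda_s=s\phi^{\vk_1}+O(s^2),\qquad
f^\Xi_s=s(\phi^{\vk_1}+\phi^{\vk_2})+O(s^2).
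\end{equation}
\end{thm}

The condition for \eqref{eq:fexp} is rarely violated.

\begin{prop}\label{prop:res}
Fix $\gamma,\sigma_c,\sigma_x,\lambda>0$ and $k\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For each $\sigma_\theta>0$, there are at most finitely many $\tau\ge0$
for which $k$ is resonant.
\item For each $\tau\ge0$, there is $\sigma_\theta^k>0$ such that $k$ is not
resonant when $0<\sigma_\theta<\sigma_\theta^k$.
\end{enumerate}
\end{prop}

Three comments relate these statements to \cite{RW26}.

First, \cite[Theorem~3.1]{RW26} asserts the existence of the two branches when
$k^2$ is not a sum of two positive squares, $2\pi k\sigma_x<\mathrm c\lambda$,
$\sigma_\theta<\sigma_\theta^k$, and $\tau$ avoids two values
$\tau^k_\Lambda>\tau^k_\Xi>0$. Theorem~\ref{thm:main} assumes none of this, so
it implies that theorem for any choice of those constants. The expansions
displayed after that theorem are \eqref{eq:chiexp} and \eqref{eq:fexp}. By
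Proposition~\ref{prop:res}(ii), they hold for every $\tau\ge0$ once
$\sigma_\theta$ is small.

Second, resonances are ruled out in the proof of \cite[Theorem~4.1]{RW26} by
the claim that $\mu_\ell$ decreases with $|\ell|$ at $\sigma_\theta=0$. This is
not true for all parameters. Appendix~\ref{sec:example} gives a resonance,
within the hypotheses of \cite{RW26}, at which no solutions satisfy both
\eqref{eq:chiexp} and \eqref{eq:fexp}. Thus the condition for \eqref{eq:fexp}
cannot be dropped, and the bound in Proposition~\ref{prop:res}(ii) must be
allowed to depend on $\tau$. The two branches still exist at a resonance, but
their leading wave vector may be longer than $k$. For the swap symmetric branch
it may also be oblique or diagonal.

Third, we do not determine the signs of $c^\Lambda$ and $c^\Xi$, or the
stability of the branches. These are the subject of a separate statement,
\cite[Corollary~3.1]{RW26}, which does require the cubic coefficients.

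\section{Linearized Operator}\label{sec:linear}

In this section we describe $\opK$ mode by mode and prove that the numbers
$\mu_\ell$ are positive.

\subsection{Partial Fourier decomposition}

Write a non-zero $\ell\in\dZ^2$ as $|\ell|v_\omega$, and set $q=2\pi|\ell|$ and
$E=\gamma+\sigma_cq^2$. On the mode $\ell$, the operator $\opA$ acts as
\[
A_\ell=\sigma_xq^2+i\lambda q\cos(\theta-\omega)
-\sigma_\theta\partial_{\theta\theta},
\]
which is invertible by the Lax--Milgram lemma. The mode $\ell$ of
$\opB_\tau[f]$ is $\rho_\ell(f)B_\ell$, where
\[
B_\ell=-\frac{iq}{E}\sin(\theta-\omega)
\bigl(1+i\tau q\cos(\theta-\omega)\bigr),
\]
and its zero mode vanishes. With $U_\ell=-A_\ell^{-1}\partial_\theta B_\ell$
and $\mu_\ell=\frac1{2\pi}\int U_\ell\,\dd\theta$, it follows that
\begin{equation}\label{eq:K}
\opK f=\frac1{2\pi}\sum_{\ell\ne0}\rho_\ell(f)\,U_\ell(\theta)\,
e^{2\pi i\ell\cdot x},\qquad
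\rho_\ell(\opK f)=\mu_\ell\,\rho_\ell(f).
\end{equation}
Changing $\omega$ only translates $U_\ell$ in $\theta$, so $\mu_\ell$ depends
only on $|\ell|$. Hence
$\phi^\ell=U_\ell e^{2\pi i\ell\cdot x}+U_{-\ell}e^{-2\pi i\ell\cdot x}$
satisfies
\begin{equation}\label{eq:phi}
\rho_{\pm\ell}(\phi^\ell)=2\pi\mu_\ell,\qquad
\opK\phi^\ell=\mu_\ell\phi^\ell .
\end{equation}

\subsection{Positivity of the eigenvalues}

\begin{lem}\label{lem:pos}
We have $\mu_\ell>0$ for all $\ell\ne0$, and each value is taken by only
finitely many $\ell$.
\end{lem}

\begin{proof}
We may take $\omega=0$. Put $a=\sigma_xq^2$, $b=\lambda q$,
$V_\ell=A_\ell^{-1}1$ and
\[
w_n=\frac{i^n}{2\pi}\int V_\ell\cos n\theta\,\dd\theta,\qquad n\ge0 .
\]
The $w_n$ are real, because $\overline{V_\ell(\theta+\pi)}$ solves the same
equation as $V_\ell$. Since $A_\ell$ is symmetric for the bilinear form
$\int gh\,\dd\theta$, we have $\int A_\ell^{-1}g\,\dd\theta=\int V_\ell
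g\,\dd\theta$. Taking
$g=-\partial_\theta B_\ell=\frac qE(i\cos\theta-\tau q\cos2\theta)$ gives
\begin{equation}\label{eq:mu}
\mu_\ell=\frac qE\,(w_1+\tau q\,w_2).
\end{equation}
Testing $A_\ell V_\ell=1$ against $\cos n\theta$ gives
\begin{equation}\label{eq:rec}
aw_0+bw_1=1,\qquad
(a+\sigma_\theta n^2)\,w_n=\tfrac b2(w_{n-1}-w_{n+1})\quad(n\ge1).
\end{equation}
Multiply the second relation by $w_n$ and sum over $n\ge j$, where $j\ge1$. The
right side telescopes and $w_n\to0$, so
\[
\sum_{n\ge j}(a+\sigma_\theta n^2)\,w_n^2=\tfrac b2\,w_{j-1}w_j .
\]
If this sum were zero, running the recurrence backwards would give $w_n=0$ for
all $n$, contrary to $aw_0+bw_1=1$. So all the $w_n$ have the same strict sign,
and $aw_0+bw_1=1$ shows that it is positive. By \eqref{eq:mu}, $\mu_\ell>0$.

The last claim follows from \eqref{eq:phi}, since a non-zero eigenvalue of the
compact operator $\opK$ has finite multiplicity.
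\end{proof}

\section{Analysis of Bifurcation Curves}\label{sec:curves}

We construct both branches at once. Let $\opT=\Id$ for lanes and $\opT=\opS$
for spots. To a non-zero $\ell\in\dZ^2$ we attach its orbit and the group that
the orbit generates,
\[
\Orb_\ell=\{\pm\ell,\pm\opT\ell\},\qquad \Gamma_\ell=\dZ\ell+\dZ\opT\ell .
\]

\subsection{Bifurcation from a single orbit}

We use the analytic implicit function theorem \cite[Chapter~4]{BT}: if
$\Psi(s,u)$ is an analytic map between Banach spaces, $\Psi(0,u_0)=0$, and
$D_u\Psi(0,u_0)$ is an isomorphism, then there is an analytic curve
$s\mapsto u_s$ through $u_0$ with $\Psi(s,u_s)=0$ for small $s$.

\begin{prop}\label{prop:branch}
Let $\ell\ne0$ and $\mu=\mu_\ell$, and suppose that
\begin{equation}\label{eq:simple}
m\in\Gamma_\ell\setminus\{0\}\ \text{ and }\ \mu_m=\mu
\quad\Longrightarrow\quad m\in\Orb_\ell .
\end{equation}
Let $\phi=\opK\bigl[\sum_{m\in\Orb_\ell}e^{2\pi im\cdot x}\bigr]$ and
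\[
X=\{f\in H^2_0:\ \opR f=\opT f=f,\ \ \hat f_m=0\text{ for }m\notin\Gamma_\ell\}.
\]
Then \eqref{eq:fix} has an analytic curve of solutions
$(f_s,\chi_s)\in X\times\dR$ with
\[
f_s=s\phi+O(s^2),\qquad \chi_s=1/\mu+O(s^2),\qquad
\rho_m(f_s)=2\pi\mu s\quad(m\in\Orb_\ell).
\]
\end{prop}

\begin{proof}
The space $X$ is closed, and by Lemma~\ref{lem:sym} it is preserved by $\opK$
and $\opQ$. In particular $\phi\in X$. By \eqref{eq:phi},
$\opK\phi=\mu\phi$ and $\rho_\ell(\phi)=2\pi\mu>0$. For $f\in X$, the
coefficients $\rho_m(f)$ with $m\in\Orb_\ell$ are all equal by symmetry, and so
they are real. Thus
\[
X=\dR\phi\oplus X_0,\qquad X_0=\{g\in X:\rho_\ell(g)=0\},
\]
and $\opK X_0\subset X_0$ by \eqref{eq:K}.

Suppose that $g\in X_0$ and $\opK g=\mu g$. Then $(\mu_m-\mu)\rho_m(g)=0$ for
all $m\neq0$. By \eqref{eq:simple}, $\rho_m(g)=0$ for $m\notin\Orb_\ell$, and
the same holds for $m\in\Orb_\ell$ because $g\in X_0$. Now \eqref{eq:K} gives
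$\opK g=0$, so $g=0$. By the Fredholm alternative, $\Id-\opK/\mu$ is invertible
on $X_0$.

Substitute $f=s(\phi+g)$ in \eqref{eq:fix} and divide by $s$. This gives the
equation
\[
\Psi(s,g,\chi):=(\Id-\chi\opK)(\phi+g)-s\chi\,\opQ(\phi+g)=0
\]
for a polynomial map $\Psi:\dR\times X_0\times\dR\to X$. It vanishes at
$(0,0,1/\mu)$, where its derivative in $(g,\chi)$ is
\[
(\dot g,\dot\chi)\mapsto(\Id-\opK/\mu)\dot g-\dot\chi\,\mu\phi .
\]
This is an isomorphism from $X_0\times\dR$ onto $X_0\oplus\dR\phi$. We obtain
an analytic curve $(g_s,\chi_s)$ of zeros through $(0,1/\mu)$, and we set
$f_s=s(\phi+g_s)$.

Finally, applying $\rho_\ell$ to $\Psi(s,g_s,\chi_s)=0$ yields
\[
2\pi\mu\,(1-\chi_s\mu)=s\chi_s\,\rho_\ell(\opQ(\phi))+O(s^2).
\]
The modes of $\opQ(\phi)$ lie in $\Orb_\ell+\Orb_\ell$. This set does not
contain $\ell$, because $\dZ^2$ contains no equilateral triangle. Hence
$\rho_\ell(\opQ(\phi))=0$ and $\chi_s=1/\mu+O(s^2)$.
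\end{proof}

\subsection{Existence of Spots and Lanes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\dZ\vk_1+\dZ\opT\vk_1$, which is $k\dZ\times\{0\}$ for $\opT=\Id$ and
$k\dZ^2$ for $\opT=\opS$. By Lemma~\ref{lem:pos}, $\chi^k>0$ and the set
\[
\mathcal C=\{m\in L\setminus\{0\}:\mu_m=\mu_{\vk_1}\}
\]
is finite. It contains $\vk_1$. Choose $\ell\in\mathcal C$ for which
$\Gamma_\ell$ is minimal with respect to inclusion.

We check \eqref{eq:simple}. Let $m\in\Gamma_\ell\setminus\{0\}$ with
$\mu_m=\mu_\ell$. Then $m\in\mathcal C$ and $\Gamma_m\subset\Gamma_\ell$, so
$\Gamma_m=\Gamma_\ell$. If $\opT\ell=\pm\ell$, this says $\dZ m=\dZ\ell$, and
so $m=\pm\ell$. Otherwise $\ell,\opT\ell$ is a basis of $\Gamma_\ell$, and so
is the pair
\[
m=j\ell+j'\opT\ell,\qquad \opT m=j'\ell+j\opT\ell .
\]
The integers $j,j'$ then satisfy $j^2-j'^2=\pm1$. One of them is $0$ and the
other is $\pm1$, so $m\in\Orb_\ell$.

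Proposition~\ref{prop:branch} now gives an analytic branch through
$(0,\chi^k)$ that satisfies \eqref{eq:chiexp}, with $f_s\neq0$ for $s\ne0$. For
$\opT=\Id$ its modes lie in $\dZ\times\{0\}$, so it is independent of $x_2$.
For $\opT=\opS$ it is swap symmetric, and it depends on $x_2$ for $s\neq0$,
since one of $\ell$ and $\opS\ell$ has a non-zero second component.

If $k$ is not resonant, then $\mathcal C=\Orb_{\vk_1}=\Orb_\ell$. In that case
$\phi=\phi^{\vk_1}$ for $\opT=\Id$ and $\phi=\phi^{\vk_1}+\phi^{\vk_2}$ for
$\opT=\opS$, which is \eqref{eq:fexp}.
\end{proof}

\section{Resonant Wave Numbers}\label{sec:res}

It remains to prove Proposition~\ref{prop:res}. With the notation of the proof
of Lemma~\ref{lem:pos}, set
\[
z=\frac{\sigma_x^2q^2}{\lambda^2},\qquad
\delta=\frac{\sigma_x\sigma_\theta}{\lambda^2},\qquad
\kappa=\frac{\lambda\tau}{\sigma_x},\qquad
y_n=\frac{a\,w_n}{b\,w_{n-1}}>0\quad(n\ge1).
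\]
Note that $\delta$ and $\kappa$ do not depend on $\ell$, and that $y_n$ does
not depend on $\tau$. The recurrence \eqref{eq:rec} becomes
\begin{equation}\label{eq:y}
z/y_n=2z+2\delta n^2+y_{n+1},
\end{equation}
so that $y_n<\frac12$ and $y_ny_{n+1}<z$. Its first relation reads
$1/(bw_1)=1+z/y_1$. Hence \eqref{eq:mu} takes the form
\begin{equation}\label{eq:disp}
\mu_\ell=\frac{1+\kappa y_2}{\lambda E\,(1+2z+2\delta+y_2)} .
\end{equation}
Let $\eta\in(0,\frac12)$ solve $z/\eta=2z+\eta$, that is,
$z=\eta^2/(1-2\eta)$. It increases with $|\ell|$. Put
$\beta=\eta/(4(1-\eta)^3)$, which increases with $\eta$ and lies in $(0,1)$.

\begin{lem}\label{lem:exp}
For fixed $z$, we have $y_2=\eta-2(1-\beta)\delta+o(\delta)$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $e_n=(\eta-y_n)/\delta$ and $r_n=\eta y_n/z$. Subtracting the equation for
$\eta$ from \eqref{eq:y} gives $e_n=r_n(2n^2-e_{n+1})$. We have
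$r_n<\eta/(2z)$ and $r_nr_{n+1}<r:=\eta^2/z=1-2\eta$. So the products
$r_n\cdots r_j$ decay geometrically in $j$, uniformly in $\delta$. Since
$|e_j|<1/\delta$, iteration gives
\[
e_n=2\sum_{j\ge n}(-1)^{j-n}j^2\,r_n\cdots r_j .
\]
Each $e_n$ is therefore bounded as $\delta\to0$, whence $y_n\to\eta$ and
$r_n\to r$. By dominated convergence,
\[
e_2\to2\sum_{j\ge2}(-1)^jj^2r^{j-1}
=2\Bigl(1-\frac{1-r}{(1+r)^3}\Bigr)=2(1-\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Let $E,z,y_2$ refer to $\vk_1$, and $\tilde E,\tilde z,\tilde y_2$ to a vector
$\ell$ with $|\ell|>k$. Since $y_2,\tilde y_2<\frac12$, formula \eqref{eq:disp}
gives
\[
\frac{\mu_\ell}{\mu_{\vk_1}}\le\frac{E\,(1+2z+2\delta+y_2)}{2y_2\,\tilde E},
\qquad\text{where}\quad y_2>\frac{z}{2z+8\delta+1}.
\]
The ratio tends to $0$ as $|\ell|\to\infty$, uniformly for $\tau\ge0$ and
bounded $\sigma_\theta$. Only finitely many $\ell$ can thus cause a resonance,
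and we may treat them one at a time.

(i) Both $\mu_\ell$ and $\mu_{\vk_1}$ are affine in $\kappa$. If they agreed
for two values of $\tau$, they would agree identically. By \eqref{eq:disp} this
would force $\tilde y_2=y_2$ and then
$\tilde E(1+2\tilde z+2\delta+y_2)=E(1+2z+2\delta+y_2)$. That is impossible, as
$\tilde E>E$ and $\tilde z>z$.

(ii) We have $1+2z+\eta=(1-\eta)/(1-2\eta)$. For any wave vector,
Lemma~\ref{lem:exp} and \eqref{eq:disp} therefore give
\begin{equation}\label{eq:logmu}
-\log\mu_\ell=\log\bigl(\lambda E\,H(\eta)\bigr)+2\delta\,G(\eta)+o(\delta),
\end{equation}
where
\[
H=\frac1{p\,(1+\kappa\eta)},\qquad G=\beta p+(1-\beta)h,\qquad
p=\frac{1-2\eta}{1-\eta},\qquad h=\frac\kappa{1+\kappa\eta}.
\]
If $\kappa\le1$, then $(\log H)'=\frac1{(1-\eta)(1-2\eta)}-h>0$, so the
constant terms in \eqref{eq:logmu} for $\ell$ and for $\vk_1$ differ. If
$\kappa>1$, then $h>\frac1{1+\eta}>p$. As $p$ and $h$ decrease and $\beta$
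increases,
\[
G'=\beta'(p-h)+\beta p'+(1-\beta)h'<0,
\]
so the terms of order $\delta$ differ. In both cases $\mu_\ell\ne\mu_{\vk_1}$
for all small $\delta>0$.
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\section{A resonance that changes the profile}\label{sec:example}

The obstruction below is the usual quadratic coupling in a $1:2$ mode
interaction; see \cite{Dan}. Put $q=2\pi k$, $\varepsilon=\sigma_xq/\lambda$
and $t=\tau q$. For small $\varepsilon$, the two values of $\tau$ excluded in
\cite[Section~5.2]{RW26} have $t$ close to $\varepsilon$, so they differ from
the value found here.

\begin{prop}
Let $\gamma=5\sigma_cq^2$, and let $\varepsilon$ be smaller than a suitable
absolute constant. For every sufficiently small $\sigma_\theta$ there is
$t\in(\frac12,2)$ such that $\mu_{2\vk_1}=\mu_{\vk_1}$. For this $t$, no curve
of solutions satisfies $\chi_s=\chi^k+O(s^2)$ and $f_s=s\phi+o(s)$ with
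$\phi=\phi^{\vk_1}$ or $\phi=\phi^{\vk_1}+\phi^{\vk_2}$.
\end{prop}

\begin{proof}
For $\ell=j\vk_1$ we have $\eta=j\varepsilon+O(\varepsilon^2)$ and
$\kappa=t/\varepsilon$. Let $\sigma_\theta\to0$ and then $\varepsilon\to0$ in
\eqref{eq:logmu}. This gives
\[
\lambda\sigma_cq^2\,(\mu_{2\vk_1}-\mu_{\vk_1})\to
\frac{1+2t}9-\frac{1+t}6=\frac{t-1}{18}.
\]
The limit has opposite signs at $t=\frac12$ and $t=2$, which gives the
resonance.

Suppose that such a curve exists, and let $m=2\vk_1$. By \eqref{eq:fix} and
\eqref{eq:K},
\[
(1-\chi_s\mu_m)\,\rho_m(f_s)=\chi_s\,\rho_m(\opQ(f_s)).
\]
The left side is $O(s^3)$, so $\rho_m(\opQ(\phi))=0$. For either choice of
$\phi$, an integration by parts gives
\[
\rho_m(\opQ(\phi))=2\pi\mu_{\vk_1}
\int(\partial_\theta V_m)\,B_{\vk_1}U_{\vk_1}\,\dd\theta .
\]
We show that this integral is not zero. As $\sigma_\theta\to0$, the functions
$V_m$ and $U_{\vk_1}$ converge in $H^1$ to their values at $\sigma_\theta=0$.
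Indeed, if $u$ is one of them and $u^0$ is its value at $\sigma_\theta=0$, then
$A_\ell(u-u^0)=\sigma_\theta\partial_{\theta\theta}u^0$ for the corresponding
$\ell$, and testing against $u-u^0$ gives
$\|u-u^0\|_{H^1}=O(\sigma_\theta^{1/2})$. Write $\zeta=i\cos\theta$. Uniformly
for $t\in[\frac12,2]$, the integral tends to a positive multiple of
\[
J=\frac1{2\pi}\int
\frac{P(\zeta)\sin^2\theta}{(\varepsilon+\zeta)(2\varepsilon+\zeta)^2}
\,\dd\theta,\qquad P(\zeta)=(1+t\zeta)(t+\zeta+2t\zeta^2).
\]
By partial fractions, $P(\zeta)/((\varepsilon+\zeta)(2\varepsilon+\zeta)^2)$
equals $2t^2$ plus the second divided difference of
$\xi\mapsto P(-\xi)/(\xi+\zeta)$ at the nodes
$\varepsilon,2\varepsilon,2\varepsilon$. Moreover
\[
\frac1{2\pi}\int\frac{\sin^2\theta}{\xi+\zeta}\,\dd\theta=\sqrt{1+\xi^2}-\xi
\qquad(\xi>0).
\]
So, as $\varepsilon\to0$, $J$ tends to $t^2$ plus the Taylor coefficient of
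$\xi^2$ in $P(-\xi)(\sqrt{1+\xi^2}-\xi)$, again uniformly for
$t\in[\frac12,2]$. This limit is $1+\frac72t+2t^2>0$, a contradiction.
\end{proof}

\end{document}
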